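\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\wQ}{\widetilde Q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[K-stability of the family 2.15]{A short proof of K-stability of $\mathbb P^3$ blown up along a $(2,3)$ complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that all smooth Fano threefolds in the Mori--Mukai family 2.15 are K-stable, with stability threshold at least $55/54$, by comparing them with singular cubic threefolds.
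\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold carries a K\"ahler--Einstein metric exactly when it is K-polystable \cite{CDS,Tian}. In examples this condition is often checked by estimating the stability threshold $\delta$ with the adjunction method of Abban and Zhuang \cite{AZ22}, as was done systematically for threefolds in \cite{Calabi}. For the family 2.15, the general member is treated in \cite[Proposition~4.33]{Calabi}. Duarte Guerreiro, Giovenzana and Viswanathan \cite{DGV} proved that every smooth member is K-stable, with $\delta\geq 132/131$, by computing along a separate flag for each of seven types of points. Liu and Zhao \cite{LZ} obtained K-stability independently, from a description of the whole K-moduli space. We give a short proof, which uses neither of these papers and improves the bound.

\begin{theorem}[Main Theorem, see Theorem~\ref{thm:main}]
Let $X$ be the blow-up of $\bbP^3$ along a smooth complete intersection of a quadric and a cubic. Then $\delta(X)\geq 55/54$. In particular, $X$ is K-stable.
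\end{theorem}

The threefold $X$ is also the blow-up of a cubic threefold $V$ at its only singular point, and this blow-up lowers the anticanonical volume only from $24$ to $22$. We show that $\delta(V)\geq 10/9$, and deduce by comparing volumes that
\[
\delta(X)\geq \frac{22}{24}\cdot\frac{10}{9}=\frac{55}{54}.
\]
Thus we never compute along a flag for $-K_X$. The cubic is much easier to handle: the quadric surface in $X$ has become a single point, all hyperplane sections are integral, and one closed formula (Lemma~\ref{lem:formula}) covers every blow-up that we need.

Several ingredients have appeared before. The volume comparison, Lemma~\ref{lem:compare}, is a case of an inequality of Denisova and Dervan \cite[Corollary~3.3]{DD}, who attribute it to Trusiani and apply it to morphisms with non-positive discrepancies. Here the discrepancy is positive, and it is exactly offset by a term of that inequality. The K-stability of $V$ is due to Liu and Xu \cite{LX}, but we need more than $\delta(V)>1$. The divisors that we use to estimate $\delta(V)$ are among those used on $X$ in \cite{DGV}. Lemma~\ref{lem:formula} is modelled on computations for surfaces and Eckardt points in \cite{AZ22}; see also \cite{AZ23,CFST}. The two surface estimates in Lemma~\ref{lem:surfaces} are known from \cite{AZ22} and \cite{LS}. We include proofs of all three lemmas.

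\subsection{Structure of the paper}
Section~\ref{sec:AZ} states the theorem of Abban and Zhuang, derives the closed formula and applies it to surfaces. Section~\ref{sec:family} describes $X$ and $V$, estimates the local thresholds of $V$ at its singular point and at its smooth points, and ends with the proof of the main theorem. We work over $\mathbb C$.

\section{Abban--Zhuang theory}\label{sec:AZ}

Throughout this section $(Y,\Delta)$ is a projective klt pair of dimension $n\in\{2,3\}$ and $L$ is an ample $\bbQ$-Cartier divisor on $Y$. We omit $\Delta$ from the notation when it is zero.

\begin{definition}
For a prime divisor $G$ over $Y$, let $A_{Y,\Delta}(G)$ be its log discrepancy and put
\[
S(L;G)=\frac1{L^n}\int_0^\infty \vol(L-uG)\,du,
\]
where the volume is computed on a model containing $G$. The \textbf{stability threshold} is
\[
\delta(Y,\Delta;L)=\inf_G \frac{A_{Y,\Delta}(G)}{S(L;G)}.
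\]
Restricting to those $G$ whose centre contains a closed point $p$ gives the \textbf{local stability threshold} $\delta_p(Y,\Delta;L)$.
\end{definition}

We have $\delta=\inf_p\delta_p$ and $S(cL;G)=c\,S(L;G)$. For a Fano variety we write $\delta(Y)=\delta(Y;-K_Y)$. By \cite{FO,BJ}, $Y$ is K-stable if $\delta(Y)>1$, and it is K-semistable if and only if $\delta(Y)\geq1$. The K\"ahler--Einstein surfaces $\bbP^2$ and $\bbP^1\times\bbP^1$ are K-semistable, so all prime divisors over them satisfy
\begin{equation}\label{eq:homogeneous}
S(\cO_{\bbP^2}(1);G)\leq \tfrac13A_{\bbP^2}(G),\qquad
S(\cO_{\bbP^1\times\bbP^1}(1,1);G)\leq \tfrac12A_{\bbP^1\times\bbP^1}(G).
\end{equation}

\begin{definition}
A prime divisor $F$ over $Y$ is of \textbf{plt type} if it lies on a normal projective birational model $\pi\colon\widetilde Y\to Y$ such that $-F$ is $\bbQ$-Cartier and $\pi$-ample and $(\widetilde Y,\widetilde\Delta+F)$ is plt. Here $\widetilde\Delta$ is the strict transform of $\Delta$, with $F$ removed. The \textbf{different} $\Delta_F$ is given by adjunction: $(K_{\widetilde Y}+\widetilde\Delta+F)|_F=K_F+\Delta_F$.
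\end{definition}

Fix such an $F$, and let $\tau$ be the largest $u$ for which $\pi^*L-uF$ is pseudoeffective. For rational $u\in(0,\tau)$ and sufficiently divisible $m$, let $W^u_m$ be the image of $H^0(\widetilde Y,m(\pi^*L-uF))$ under restriction to $F$. These spaces form the \emph{refinement} $W$ of $L$ by $F$. Put $\vol(W^u)=\lim_m (n-1)!\,m^{1-n}\dim W^u_m$. For a prime divisor $G$ over $F$, define $\vol(W^u-vG)$ in the same way from the sections vanishing to order at least $mv$ along $G$. These volumes extend to real $u$, and slicing Okounkov bodies \cite[Theorem~4.21]{LM} expresses the volume and the $S$-invariant of $W$ as
\begin{equation}\label{eq:slices}
L^n=n\int_0^\tau\vol(W^u)\,du,\qquad
S(W;G)=\frac n{L^n}\int_0^\tau\!\!\int_0^\infty \vol(W^u-vG)\,dv\,du.
\end{equation}

\begin{theorem}[{\cite[Theorem~3.2]{AZ22}}]\label{thm:AZ}
If $F$ is of plt type and $p\in\pi(F)$, then
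\[
\delta_p(Y,\Delta;L)\geq\min\left\{\frac{A_{Y,\Delta}(F)}{S(L;F)},\ \inf_G\frac{A_{F,\Delta_F}(G)}{S(W;G)}\right\},
\]
where $G$ ranges over the prime divisors over $F$ whose centre meets $\pi^{-1}(p)$.
\end{theorem}

We evaluate $S(W;G)$ in the usual way (compare \cite{Calabi,Fujita}). Suppose that $\pi^*L-uF\sim_{\mathbb R}P(u)+N(u)$ is a Zariski decomposition, continuous and rational piecewise linear in $u\in[0,\tau]$. By this we mean that $P(u)$ is nef, $N(u)$ is effective, and $mN(u)$ is fixed in $|m(\pi^*L-uF)|$ for $u$ and $m$ as above. Suppose also that $F\not\subset\operatorname{Supp}N(u)$ and that the function
\[
\rho(u)=\frac n{L^n}\,P(u)^{n-1}\cdot F
\]
has integral $1$ over $[0,\tau]$. Then
\begin{equation}\label{eq:zariski}
S(W;G)=\int_0^\tau\rho(u)\Big(S\big(P(u)|_F;G\big)+\ord_G\big(N(u)|_F\big)\Big)\,du.
\end{equation}
Indeed, removing $mN(u)|_F$ identifies $W^u_m$ with a subspace of $H^0(F,mP(u)|_F)$, so $\vol(W^u)\leq P(u)^{n-1}\cdot F$. The two sides are continuous and have the same integral by \eqref{eq:slices}, so they are equal. The subspace therefore has codimension $o(m^{n-1})$, and it can be replaced by the whole space in the second formula of \eqref{eq:slices}. This gives \eqref{eq:zariski}.

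\begin{lemma}\label{lem:formula}
Let $F$ be a divisor of plt type whose centre is a point. Put $M=-F|_F$ and $d=M^{n-1}$. Let $0<\varepsilon\leq\tau$ be any rational numbers such that
\begin{enumerate}
\item $d\,\varepsilon^{n-1}\tau=L^n$;
\item $P=\pi^*L-\varepsilon F$ is nef, and semiample if $n=3$;
\item there is an effective $\bbQ$-divisor $B\sim_\bbQ\pi^*L-\tau F$ whose support does not contain $F$.
\end{enumerate}
Then $\tau$ is the pseudoeffective threshold, and for every prime divisor $G$ over $F$ we have
\[
S(L;F)=\frac{(n-1)\varepsilon+\tau}{n+1},\qquad
S(W;G)=\frac{n\varepsilon}{n+1}\,S(M;G)+\frac{\tau-\varepsilon}{(n+1)\tau}\,\ord_G(B|_F).
\]
\end{lemma}

\begin{proof}
Since $\pi^*L$ is trivial on $F$, the product of $n$ classes $\pi^*L-u_iF$ is $L^n-d\,u_1\cdots u_n$. By (1),
\[
P^{n-1}\cdot B=0,\qquad P^n=L^n(\tau-\varepsilon)/\tau.
\]
For $0\leq u\leq\varepsilon$ the class $\pi^*L-uF$ is nef. For $\varepsilon<u\leq\tau$ its Zariski decomposition is
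\[
P(u)=\frac{\tau-u}{\tau-\varepsilon}\,P,\qquad N(u)=\frac{u-\varepsilon}{\tau-\varepsilon}\,B.
\]
To see this, note that $P$ is big when $\varepsilon<\tau$. If $n=2$, the Hodge index theorem shows that the support of $B$ is negative definite. If $n=3$, the birational morphism defined by a multiple of $P$ contracts every component of $B$, so adding multiples of $B$ gives no new sections.

In all cases the volume first vanishes at $u=\tau$, and
\[
S(L;F)=\int_0^\varepsilon\Big(1-\frac{u^n}{\varepsilon^{n-1}\tau}\Big)du+\frac{(\tau-\varepsilon)^2}{(n+1)\tau}
=\frac{(n-1)\varepsilon+\tau}{n+1}.
\]
Next, $P(u)|_F=h(u)M$, where $h$ rises linearly from $0$ to $\varepsilon$ on $[0,\varepsilon]$ and, if $\varepsilon<\tau$, falls linearly to $0$ on $[\varepsilon,\tau]$. Thus $\rho=nh^{n-1}/(\varepsilon^{n-1}\tau)$ and $\int_0^\tau h^k\,du=\varepsilon^k\tau/(k+1)$. It follows that $\int\rho=1$, so \eqref{eq:zariski} applies. The coefficient of $S(M;G)$ in \eqref{eq:zariski} is $\int\rho h=n\varepsilon/(n+1)$, and that of $\ord_G(B|_F)$ is
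\[
\frac{n(\tau-\varepsilon)}{\tau}\int_0^1(1-s)^{n-1}s\,ds=\frac{\tau-\varepsilon}{(n+1)\tau}.\qedhere
\]
\end{proof}

As a first application we recover two known estimates, from \cite[Appendix~A]{AZ22} and \cite{LS} respectively.

\begin{lemma}\label{lem:surfaces}
\leavevmode
\begin{enumerate}
\item If $\Sigma$ is a smooth cubic surface whose tangent plane section at $p$ is integral, then $\delta_p(\Sigma;\cO(1))\geq 5/3$.
\item If $C_2\subset\bbP^2$ is a smooth conic, then $\delta(\bbP^2,\frac23C_2;\cO(1))\geq 5/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=\cO(1)$. In each case we choose an integral curve $\Gamma\in|L|$, and weights $(a,b)$ for local coordinates $(x,y)$ at $p$.

In (1), let $\Gamma$ be the tangent section, which has a node or a cusp at $p$. For a node take weights $(1,1)$. For a cusp take weights $(3,2)$, in coordinates where the equation of $\Gamma$ is $x^2+y^3$ plus terms of higher weight.

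In (2), we have $\delta_p\geq3$ for $p\notin C_2$ by \eqref{eq:homogeneous}. For $p\in C_2$ choose affine coordinates centred at $p$ with $C_2=(x=y^2)$, let $\Gamma=(x=0)$, and take weights $(2,1)$.

The exceptional curve $F\simeq\bbP^1$ of the weighted blow-up is of plt type, with $d=1/(ab)$. Let $B$ be the strict transform of $\Gamma$, and put $\tau=\ord_F(\Gamma)$ and $\varepsilon=abL^2/\tau$. The data are as follows, where the $q_i$ are distinct points of $F$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
 &(a,b)&A(F)&\varepsilon&\tau&\Delta_F&B|_F\\ \hline
\text{node}&(1,1)&2&\frac32&2&0&q_1+q_2\\
\text{cusp}&(3,2)&5&3&6&\frac12q_1+\frac23q_2&q_3\\
\text{conic}&(2,1)&\frac53&1&2&\frac12q_1+\frac23q_2&q_3
\end{array}
\]
In the second row $q_1$ and $q_2$ are the two quotient singularities. In the third row $q_1$ is the quotient singularity and $q_2$ lies on the strict transform of $C_2$.

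The class $P\sim_\bbQ(1-\varepsilon/\tau)\pi^*L+(\varepsilon/\tau)B$ is nef, because $B$ is irreducible and $P\cdot B=0$. Since $S(M;q)=d/2$ for each $q\in F$, Lemma~\ref{lem:formula} gives
\[
S(L;F)=\frac{\varepsilon+\tau}3,\qquad S(W;q)=\frac{L^2+(\tau-\varepsilon)\ord_q(B|_F)}{3\tau}.
\]
In the first row $A(F)/S(L;F)=12/7$ and $S(W;q)\leq7/12$. In the other two rows $A(F)/S(L;F)=5/3$, while $S(W;q)$ is $1/3$ at $q_3$ and $1/6$ elsewhere, so that $A_{F,\Delta_F}(q)/S(W;q)\geq2$. Theorem~\ref{thm:AZ} gives $\delta_p\geq5/3$ in every case.
\end{proof}

\section{K-stability of the family 2.15}\label{sec:family}

Let $\mathscr C=(f_2=f_3=0)\subset\bbP^3_{x,y,z,w}$ be a smooth complete intersection of a quadric $Q=(f_2=0)$ and a cubic. Let $X$ be the blow-up of $\bbP^3$ along $\mathscr C$, with exceptional divisor $E$, and let $H$ be the pullback of a plane. Being smooth, $\mathscr C$ avoids the singular locus of $Q$. Hence $Q$ is either smooth or a cone over a smooth conic, and in the second case $f_3$ does not vanish at the vertex.

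We recall the classical second contraction of $X$. Consider the cubic threefold
\[
V=(tf_2+f_3=0)\subset\bbP^4_{x,y,z,w,t}
\]
and its point $o=[0:0:0:0:1]$. The blow-up of $\bbP^4$ at $o$ is a $\bbP^1$-bundle over $\bbP^3$ with fibre coordinates $[s:t]$, mapping to $\bbP^4$ by $[sx:sy:sz:sw:t]$. The strict transform of $V$ is $(tf_2+sf_3=0)$, which is $X$. We obtain the blow-up $\beta\colon X\to V$ of $o$. Its exceptional divisor $\wQ=(s=0)\simeq Q$ is the strict transform of $Q$, and $E|_{\wQ}=\mathscr C$.

Let $L$ be the hyperplane class of $V$, so that $L^3=3$ and $-K_V=2L$. From $\beta^*L\sim H+\wQ$, $\wQ\sim2H-E$ and $-K_X\sim4H-E$ we get
\begin{equation}\label{eq:classes}
E\sim2\beta^*L-3\wQ,\qquad K_X=\beta^*K_V+\wQ,\qquad(-K_V)^3=24,\qquad(-K_X)^3=22.
\end{equation}
In particular $V$ is terminal, and it is smooth away from $o$. The classes $\beta^*L$ and $\wQ$ generate $\operatorname{Pic}(X)$, so $L$ generates $\operatorname{Cl}(V)$. Therefore \emph{every hyperplane section of $V$ is integral}.

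We now show that $\delta_p(V;L)\geq20/9$ for all $p\in V$.

\subsection{Estimate of \texorpdfstring{$\delta_o$}{delta} when \texorpdfstring{$Q$}{Q} is smooth}

\begin{proposition}\label{prop:A1}
If $Q$ is smooth, then $\delta_o(V;L)\geq16/7>20/9$.
\end{proposition}

\begin{proof}
Take $\pi=\beta$ and $F=\wQ\simeq\bbP^1\times\bbP^1$. Then $A_V(F)=2$, $\Delta_F=0$, $M=\cO(1,1)$ and $d=2$. By \eqref{eq:classes}, Lemma~\ref{lem:formula} applies with $\varepsilon=1$, $\tau=3/2$, $P=H$ and $B=\frac12E$. It gives $S(L;F)=7/8$ and
\[
S(W;G)=\tfrac34S(M;G)+\tfrac1{24}\ord_G(\mathscr C)\leq\big(\tfrac38+\tfrac1{24}\big)A_F(G)=\tfrac5{12}A_F(G).
\]
Here we used \eqref{eq:homogeneous} and the fact that $(F,\mathscr C)$ is log canonical, as $\mathscr C$ is smooth. Theorem~\ref{thm:AZ} yields $\delta_o(V;L)\geq\min\{16/7,12/5\}$.
\end{proof}

\subsection{Estimate of \texorpdfstring{$\delta_o$}{delta} when \texorpdfstring{$Q$}{Q} is a cone}

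\begin{proposition}\label{prop:A2}
If $Q$ is a cone, then $\delta_o(V;L)\geq20/9$.
\end{proposition}

\begin{proof}
Choose coordinates so that $f_2=f_2(x,y,z)$ defines a smooth conic $C_2\subset\bbP^2$ and $w^3$ has coefficient $1$ in $f_3$. In the chart $t=1$, give $(x,y,z,w)$ the weights $(3,3,3,2)$. The equation of $V$ is $f_2+w^3$ plus terms of weight greater than $6$. Let $\pi\colon\widetilde V\to V$ be the weighted blow-up. Its exceptional divisor is
\[
F=(f_2+w^3=0)\subset\bbP(3,3,3,2).
\]

The charts corresponding to $x$, $y$ and $z$ cover $F$. In the first one we substitute $(x,y,z,w)=(r^3,r^3y',r^3z',r^2w')$, and $\widetilde V$ is the quotient of
\[
f_2(1,y',z')+w'^3+r(\cdots)=0
\]
by the group $\mu_3$ acting as $(r,w')\mapsto(\zeta r,\zeta w')$. The Cartier divisor $(r=0)$ on this hypersurface is smooth, and the action on the hypersurface is free in codimension one. The quotient map on $(r=0)$ is the triple cover of the $(y',z')$-plane branched along $C_2$. The other two charts are alike. Hence $F$ is of plt type, and
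\[
(F,\Delta_F)\simeq(\bbP^2,\tfrac23C_2),\qquad A_V(F)=3+3+3+2-6=5.
\]

The only common zero of $x,y,z$ on $V$ is $o$, and near $F$ they generate the ideal of $3F$. So $\pi^*L-3F$ is base point free and restricts to $\cO_{\bbP^2}(1)$ on $F$. Thus $3M=\cO_{\bbP^2}(1)$ and $d=1/9$. Lemma~\ref{lem:formula} applies with $\varepsilon=\tau=3$ and a general $B\in|\pi^*L-3F|$. Together with Lemma~\ref{lem:surfaces}(2), it gives
\[
S(L;F)=\tfrac94=\tfrac9{20}A_V(F),\qquad
S(W;G)=\tfrac34S(\cO_{\bbP^2}(1);G)\leq\tfrac9{20}A_{F,\Delta_F}(G).
\]
Now apply Theorem~\ref{thm:AZ}.
\end{proof}

\subsection{Estimate of \texorpdfstring{$\delta_p$}{delta} at a smooth point of \texorpdfstring{$V$}{V}}

\begin{proposition}\label{prop:smooth}
If $p\in V\setminus\{o\}$, then $\delta_p(V;L)\geq20/9$.
\end{proposition}

\begin{proof}
Let $T$ be the section of $V$ by its tangent hyperplane at $p$. In affine coordinates on this hyperplane centred at $p$, we have $T=(g_2+g_3=0)$, where $g_i$ is a ternary form of degree $i$. Recall that $T$ is an integral cubic surface.

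\smallskip
\noindent\emph{Case $g_2\neq0$.}
As $T$ is integral, $g_2$ and $g_3$ are coprime. They have finitely many common zeros in $\bbP^2$, so they remain coprime on a general line. Let $\Sigma$ be a general hyperplane section of $V$ through $p$. It avoids $o$, it is smooth at $p$, and it is smooth elsewhere by Bertini's theorem. Its tangent section at $p$ is $T\cap\Sigma$, which is integral by the coprimality just noted.

Take $F=\Sigma$, with $\pi$ the identity. Here $\tau=1$, $P(u)=(1-u)L$, $N(u)=0$ and $\rho(u)=3(1-u)^2$. So $S(L;\Sigma)=1/4$, and \eqref{eq:zariski} gives $S(W;G)=\frac34S(L|_\Sigma;G)$. By Theorem~\ref{thm:AZ} and Lemma~\ref{lem:surfaces}(1),
\[
\delta_p(V;L)\geq\min\big\{4,\ \tfrac43\cdot\tfrac53\big\}=\tfrac{20}9.
\]

\noindent\emph{Case $g_2=0$.}
Now $T$ is the cone over an integral plane cubic $C_3$. This curve is smooth, nodal or cuspidal, so $(\bbP^2,\frac56C_3)$ is log canonical. Let $\pi$ be the ordinary blow-up of $p$. Then $F\simeq\bbP^2$, $A_V(F)=3$, $\Delta_F=0$, $M=\cO(1)$ and $d=1$, and $\pi^*L-F$ is base point free. Lemma~\ref{lem:formula} applies with $\varepsilon=1$, $\tau=3$ and $B$ the strict transform of $T$, for which $B|_F=C_3$. We get $S(L;F)=5/4$ and, by \eqref{eq:homogeneous},
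\[
S(W;G)=\tfrac34S(M;G)+\tfrac16\ord_G(C_3)\leq\big(\tfrac14+\tfrac15\big)A_F(G)=\tfrac9{20}A_F(G).
\]
Theorem~\ref{thm:AZ} yields $\delta_p(V;L)\geq\min\{12/5,20/9\}=20/9$.
\end{proof}

\subsection{Estimate of \texorpdfstring{$\delta(X)$}{delta(X)}}

It remains to pass from $V$ to $X$. We give a direct proof of the required case of \cite[Corollary~3.3]{DD}.

\begin{lemma}\label{lem:compare}
Let $G$ be a prime divisor over $X$ and put $k=\ord_G(\wQ)\geq0$. Then
\[
A_V(G)=A_X(G)+k,\qquad 24\,S(-K_V;G)\geq22\,\big(S(-K_X;G)+k\big).
\]
\end{lemma}

\begin{proof}
The equality follows from $K_X=\beta^*K_V+\wQ$. Pull all divisors back to a smooth model containing $G$. There $\wQ-kG$ is effective, and
\[
-K_V-(u+k)G=(-K_X-uG)+(\wQ-kG).
\]
Hence $\vol(-K_V-(u+k)G)\geq\vol(-K_X-uG)$ for all $u\geq0$. The case $u=0$ also shows that $\vol(-K_V-vG)\geq22$ for $0\leq v\leq k$. Integrating $\vol(-K_V-vG)$ over $[0,k]$ and over $[k,\infty)$ gives the inequality.
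\end{proof}

\begin{theorem}\label{thm:main}
Every smooth Fano threefold $X$ in the family 2.15 satisfies
\[
\delta(X)\geq\frac{55}{54}>\frac{132}{131},
\]
and is therefore K-stable.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:A1}, \ref{prop:A2} and \ref{prop:smooth} give $\delta(V;L)\geq20/9$. As $-K_V=2L$, this means that $\delta(V)\geq10/9$. For $G$ and $k$ as in Lemma~\ref{lem:compare}, we obtain
\[
S(-K_X;G)+k\leq\frac{24}{22}\,S(-K_V;G)\leq\frac{24}{22}\cdot\frac9{10}\,A_V(G)=\frac{54}{55}\big(A_X(G)+k\big).
\]
Since $k\geq0$, it follows that $S(-K_X;G)\leq\frac{54}{55}A_X(G)$ for every prime divisor $G$ over $X$.
\end{proof}

\end{document}
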